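\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{CorollaryC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lft}{left}
\newcommand\Z{\mathbf Z}
\newcommand\CS{\mathcal C}
\newcommand\FF{\mathcal F}

\title{Ranks of free-by-cyclic groups:\\ Large translation lengths and filling paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $\phi\in\Out(F_n)$, we relate the generating sets of $F_n\rtimes_\phi\Z$ to the stable translation length $\tau_\phi$ of $\phi$ on the co-surface graph. If $\tau_\phi$ exceeds a constant depending only on $n$, then this group has rank $n+1$, its generating $(n+1)$-tuples form one Nielsen class, and its $n$-generated subgroups are free. The rank statement is the free group counterpart of a theorem of Biringer and Souto on fibered $3$-manifolds. It was known for high powers of a fixed automorphism, with an exponent depending on that automorphism. The proof rests on the overlap protoforests that Handel and Mosher introduced in their study of filling paths.
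\end{abstract}

\section{Introduction}

Let $F$ be free of rank $n\ge3$. The mapping torus of $\phi\in\Out(F)$, with representative $\Phi$, is the group
$$G_\phi=\langle F,t\mid txt^{-1}=\Phi(x),\ x\in F\rangle .$$
A basis of $F$ together with $t$ is a \emph{standard} generating tuple, and all standard tuples are Nielsen equivalent. Fewer generators often suffice: the mapping torus of $a\mapsto b\mapsto c\mapsto ab$ is generated by $a$ and $t$. Our main results rule this out when $\phi$ translates far in the co-surface graph $\CS$. This is a hyperbolic $\Out(F)$-graph on which the stable translation length $\tau_\phi$ is positive exactly when $\phi$ is fully irreducible and atoroidal \cite{DT1}.

\begin{TheoremA}
There exists $\Lambda=\Lambda(n)$ such that the following hold whenever $\tau_\phi\ge\Lambda$:
\begin{enumerate}
\item $G_\phi$ has rank $n+1$.
\item Every generating $(n+1)$-tuple of $G_\phi$ is Nielsen equivalent to a standard one.
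\item Every subgroup of $G_\phi$ generated by $n$ elements is free.
\end{enumerate}
\end{TheoremA}

\begin{TheoremB}
For each $r\ge1$ there exists $\Lambda=\Lambda(n,r)$ such that if $\tau_\phi\ge\Lambda$, then every tuple of at most $r$ elements of $G_\phi$ satisfies one of the following:
\begin{enumerate}
\item It freely generates a free subgroup.
\item It is Nielsen equivalent to a tuple containing the identity.
\item It is Nielsen equivalent to a tuple in which some of the entries generate a finite index subgroup of~$F$.
\end{enumerate}
In particular, every $r$-generated subgroup of $G_\phi$ is free or has finite index.
\end{TheoremB}

The constants do not depend on $\phi$, and no thickness is assumed of an axis of $\phi$ in outer space. Sections~\ref{SecFold}--\ref{SecCarrier} prove Theorem~B. We apply it first.

\begin{proof}[Proof of Theorem~A, assuming Theorem~B]
Take $r=n+1$. Consider a nonfree subgroup with a generating tuple of least size, and suppose this size is at most $n+1$. Alternative (3) of Theorem~B must hold, with some entry outside $F$. A finite index subgroup of $F$ needs at least $n$ generators, and only $F$ itself needs exactly $n$. So the tuple has $n+1$ entries, and after Nielsen moves $n$ of them form a basis of $F$. This proves (3), and it proves (1) because $G_\phi$ is not free. If the tuple generates $G_\phi$ then its last entry lies in $t^{\pm1}F$, which proves (2).
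\end{proof}

The action of $\Out(F)$ on $\CS$ is nonelementary \cite{DT1}. For such actions, the translation length of a random product grows linearly with probability tending to $1$ \cite[Theorem 1.4]{MT}. Hence:

\begin{CorollaryC}
Let $\phi_k$ be the random walk on $\Out(F)$ driven by a finitely supported measure whose support generates $\Out(F)$ as a semigroup. With probability tending to $1$, the group $G_{\phi_k}$ satisfies the conclusions of Theorem~A. \qed
\end{CorollaryC}

\paragraph{Earlier work.}
For a pseudo-Anosov map of a closed genus $g$ surface, Souto \cite{So} showed that the mapping tori of all sufficiently high powers have rank $2g+1$. Biringer \cite{Bi} made this uniform under a lower bound on injectivity radius. Biringer and Souto \cite{BS} then proved that large translation distance in the curve complex suffices.

Dowdall and Taylor \cite{DT2} extended Souto's theorem to many hyperbolic group extensions. Their work gives (1) and (2) of Theorem~A for $G_{\psi^k}$, where $\psi$ is fully irreducible and atoroidal and $k\ge k(\psi)$. The exponent depends on the geometry of the fixed group $G_\psi$. To our knowledge, the analogue of the Biringer--Souto theorem has remained open. One obstacle is that their argument takes place in $\mathbf H^3$, whereas the groups $G_\phi$ come with no common hyperbolicity constant.

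\subsection*{Methods of proof, based on overlaps of translates of a path}

The idea that we take from Handel and Mosher \cite{HM} is to push a single path along a fold line and record how its translates overlap. They organize the overlaps into an \emph{overlap protoforest}. They show that an associated monotone integer cannot stay constant, short of its maximum, while the fold line travels far. Their integer is a Kurosh rank. Ours is the multiplicity with which a subgroup of $F$ covers an edge. We need versions of their statements suited to the co-surface graph, and we prove these directly.

\paragraph{Fold axes and filling paths (Section~\ref{SecFold}).}
We cut a fold axis of $\phi$ into many levels per period. After one level, the overlap protoforest of a long legal path is connected. This forces multiplicities to grow in every subgroup of infinite index. It also controls backtracking, which is a real issue because a periodic axis need not fold all illegal turns at once. We show as well that illegal turns decay at a uniform rate, adapting the analysis of surviving illegal turns by Bestvina and Feighn \cite{BF}.

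\paragraph{A uniformly hyperbolic graph (Section~\ref{SecHyp}).}
From the levels we build a $G_\phi$-graph $X$ whose hyperbolicity constant depends only on $n$. Its preferred paths are modeled on the ladders used for metric bundles \cite{MS} and for coned-off surface bundles \cite{DDLS}.

\paragraph{Subgroups of the fiber (Section~\ref{SecSS}).}
An infinite index subgroup of $F$ whose generators are confined to boundedly many levels has its whole convex hull in $X$ confined to boundedly many levels. This is a uniform counterpart of the Scott--Swarup theorem \cite{SS} and of \cite[Proposition 2.4]{BFH}.

\paragraph{Carrier graphs (Section~\ref{SecCarrier}).}
The last step follows the scheme of \cite{So,BS}, using minimal carrier graphs \cite{Wh} in a form due essentially to Kapovich and Weidmann \cite{KW}.

\subparagraph{Remarks and Questions.}
The free factor graph cannot replace $\CS$ in Theorem~A(3), since geometric fully irreducible elements have mapping tori containing $\Z^2$. We do not know whether it can replace $\CS$ in (1) and (2).

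\section{Fold axes and filling paths}
\label{SecFold}

Throughout, \emph{bounded} means bounded in terms of $n$ and any parameters named in the statement at hand.

\subsection{Terminology review}

A \emph{tree} is a free, minimal, simplicial metric $F$-tree $S$ with its natural cell structure. The graph $S/F$ has at most $2n-2$ vertices and $3n-3$ edges, and its total length is $\vol S$. A \emph{morphism} $f\colon S\to T$ is equivariant and piecewise isometric. A turn is \emph{folded} by $f$ if its two directions have the same image. Paths are geodesic, and $f_\#[p,q]=[f(p),f(q)]$. If $\sigma$ is the axis of an element of $F$ then $f_\#\sigma$ is its axis in $T$. Every subpath of $f_\#\sigma$ equals $f_\#\sigma'$ for a subpath $\sigma'\subset\sigma$.

The vertices of $\CS$ are the primitive conjugacy classes. Two are adjacent if both are simple closed curves for some identification of $F$ with the fundamental group of a compact surface with one boundary component, orientable or not. Let $\FF$ be the free factor graph. Choosing a primitive element in each factor gives a coarsely Lipschitz map $\FF\to\CS$. We place a tree in $\FF$ and in $\CS$ using any embedded loop of its quotient graph. A nontrivial conjugacy class is \emph{simple} if it is carried by a proper free factor.

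We use the following known facts.

\begin{description}
\item[(BC) Bounded cancellation] \cite[Lemma 3.1]{BFH}. The image $f[p,q]$ lies within $\vol S$ of $f_\#[p,q]$.

Suppose that $f$ embeds a path $\alpha$, and let $\alpha^-$ be the open path left after deleting length $\vol S$ from each end. Applying the bound to pairs of points with equal images gives:
\begin{enumerate}
\item[(a)] If the point of $\alpha$ nearest to $x$ is an endpoint, then $f(x)\notin f(\alpha^-)$. Hence $\alpha\subset\sigma$ implies $f(\alpha^-)\subset f_\#\sigma$.
\item[(b)] If $f(\alpha)\subset f(\sigma)$ for a path or line $\sigma$, then $\alpha^-\subset\sigma$.
\end{enumerate}

\item[(SC) Simple classes] \cite[Sections 2, 3]{BF}. A nontrivial class crossing some edge of $S/F$ at most once is simple. A simple class crossing some edge at most $k$ times is at distance at most $C(n,k)$ from $S$ in $\FF$. Continuous paths of trees project to coarsely continuous paths in $\FF$.

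In particular, given a morphism $S\to T$, if $S/F$ has a loop of length at most $k\vol T$ then $d_\FF(S,T)$ is bounded in terms of $n$ and $k$.

\item[(FP) Folding paths] \cite[Proposition 2.2, Lemma 2.3]{BF}. Let $f\colon S\to T$ be a morphism with at least two gates at every point. It factors through a unique continuous path of trees $S_u$, starting at $S_0=S$, along which all turns folded by the map to $T$ are zipped at unit speed. If $f(p)=f(q)=y$, then $p$ and $q$ are identified in $S_u$ exactly when $f[p,q]$ lies in the closed ball of radius $u$ about $y$.

\item[(LP) Left projections] \cite[Section 6]{BF}. For a primitive class $z$, let $\lft(z)$ be the infimum of the times $u$ at which the axis of $z$ in $S_u$ contains a segment of length $3\vol S_u$ that embeds in $T$. If there is no such time, let $\lft(z)$ be the final time. The map $z\mapsto S_{\lft(z)}$ is coarsely Lipschitz for $d_\FF$, with constants depending only on $n$.
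\end{description}

\subsection{Levels along a fold axis}

Assume $\tau_\phi>0$ and write $G=G_\phi$. Since $\phi$ is fully irreducible, it has an expanding train track representative with at least two gates at each vertex \cite{BH}. Lift it to the universal cover with the Perron--Frobenius metric, interpolate using (FP), and repeat periodically. This gives a line of trees joined by compatible morphisms. The group $G$ acts on their disjoint union, commuting with the morphisms. The subgroup $F$ preserves each tree, and $t$ shifts the line one period by homotheties.

Fix a constant $D=D(n)$, large enough for the proofs in this section. Let $N\ge1$ be given. If $\tau_\phi$ is large in terms of $n$ and $N$, coarse continuity lets us cut one period into $N$ pieces, each having endpoints at least $D$ apart in $\CS$. Repeating the cuts periodically gives \emph{levels}
$$\cdots\xrightarrow{f}T_{i-1}\xrightarrow{f}T_i\xrightarrow{f}T_{i+1}\xrightarrow{f}\cdots,\qquad d_\CS(T_i,T_{i+1})\ge D,$$
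and $t$ shifts the index by $\pm N$. No constant in Sections~\ref{SecFold}--\ref{SecSS} depends on $N$.

Write $v_i=\vol T_i$. By (SC) we may assume that
\begin{equation}\label{EqLoops}
\text{every loop of $T_i/F$ is longer than $300n\,v_{i+1}$.}
\end{equation}
An edge of $T_i$ is \emph{long} if its length exceeds $100v_{i+1}$. By \eqref{EqLoops}, the remaining edges form a forest in $T_i/F$, and a longest edge is long.

A turn is \emph{illegal} if it is folded by the map to some later level. A path is \emph{legal} if it has no illegal turn. These terms also apply in any tree through which a map $T_i\to T_j$ factors. In all such trees every point has a legal turn, being the image of a point of a train track. So edges are legal, and legal paths extend to legal lines.

\subsection{Overlap protoforests and growth of multiplicity}

Let $\overline T_i$ be obtained from $T_i$ by collapsing the edges that are not long. Given a legal path $\alpha\subset T_i$, two long edges of $T_{i+1}$ are \emph{linked} if some $F$-translate of $f(\alpha)$ contains both.

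\begin{lemma}[Filling Property]\label{LemFill}
Let $\alpha\subset T_i$ be legal, of length at least $4v_i$. At each vertex of $\overline T_{i+1}$, any two incident edges are joined by a chain of linked incident edges. Hence every long edge of $T_{i+1}$ lies in a translate of $f(\alpha)$, and any two long edges are joined by a chain of linked edges.
\end{lemma}

In the language of \cite{HM}, the overlap protoforest of the image of $\alpha$ in $\overline T_{i+1}$ has the whole tree as its only protocomponent.

\begin{proof}
Let $\alpha'$ be the central subpath of length $2v_i$. It contains points $x$ and $gx$ with $g\ne1$, so $g$ crosses some edge of $T_i/F$ at most twice. Every edge of $T_{i+1}$ meeting $f(\alpha')$ lies in $f(\alpha)$.

If the lemma fails at a vertex, divide the incident edges into two nonempty sets with no link between them. Equivariantly insert a new edge separating these sets, obtaining a tree $U$. The lift to $U$ of the image of $\alpha'$ crosses no new edge. Closing up the part between $x$ and $gx$ uses at most one new edge, so $g$ crosses an edge of $U/F$ at most once. By (SC), $g$ is simple and is at bounded distance from both $T_i$ and $U$. But $U$ and $T_{i+1}$ have the common collapse $\overline T_{i+1}$, so this contradicts the choice of $D$.
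\end{proof}

\begin{lemma}[Growth of Multiplicity]\label{LemMult}
Let $K\le F$ have infinite index, and let $\alpha\subset T_a$ be legal, of length at least $4v_a$. For $m\ge1$ and $j=a+2m+1$, the image of $f^{j-a}(\alpha)$ in $T_j/K$ has total length at least $mv_j/3n$.
\end{lemma}

\begin{proof}
Let $\Delta_i=K\cdot f^{i-a}(\alpha)$. For a long edge $e\subset T_i$ define the finite set of cosets
$$C(e)=\{Kg: ge\subset\Delta_i\},$$
so that $C(\gamma e)=C(e)\gamma^{-1}$. Let $d_i$ be the maximum of $|C(e)|$. Lemma~\ref{LemFill} gives $d_{a+1}\ge1$.

Suppose $|C(e)|=d_i\ge1$, and apply Lemma~\ref{LemFill} to the legal path $f(e)$. Every long edge $e'\subset T_{i+2}$ lies in some $\gamma f^2(e)$, and for each such $\gamma$ we have
$$C(e')\supset C(\gamma e).$$
Thus $|C(e')|\ge d_i$ for all $e'$. If $d_{i+2}=d_i$, all these inclusions are equalities. Then $C$ agrees on linked edges, so it is constant on the long edges of $T_{i+2}$. Its value is a nonempty, finite, $F$-invariant subset of $K\backslash F$, which is impossible. Hence $d_{i+2}>d_i$.

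It follows that $d_{j-2}\ge m$. So a longest edge of $T_j/F$ has at least $m$ distinct lifts in $\Delta_j/K$.
\end{proof}

\subsection{Decay of illegal turns}

\begin{definition}
Set $B=12n^2$. A path in $T_i$ is \emph{black} if it is legal and longer than $100v_i$, and \emph{black-free} if it has no black subpath. It is \emph{white} if it is black-free and has at least $10B$ illegal turns, and \emph{white-free} if it has no white subpath. Define
$$W(\sigma)=1+\max\{\text{number of illegal turns in a black-free subpath of }\sigma\}.$$
\end{definition}

Thus $\sigma$ is white-free exactly when $W(\sigma)\le10B$. Also $W[p,q]\le W[p,x]+W[x,q]$ for any three points. From (BC)(a) and \eqref{EqLoops} we get:
\begin{equation}\label{EqBlack}
\text{if $\sigma\subset T_i$ has a legal subpath longer than $10v_i$, then $f_\#\sigma$ has a black subpath.}
\end{equation}
The corresponding statement for illegal turns is the following.

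\begin{proposition}[Decay Property]\label{PropDecay}
Every path $\sigma\subset T_i$ satisfies
$$W(f_\#\sigma)\le B\,\lceil W(\sigma)/100B\rceil .$$
In particular, if $W(\sigma)\le100^sB$ with $s\ge1$, then $W(f^s_\#\sigma)\le B$.
\end{proposition}

We first handle turns that are illegal but are not yet folded at the target level.

\begin{lemma}\label{LemStall}
Let $T_i\to S\xrightarrow{\psi}T_j$ factor $f^{j-i}$, and suppose every loop of $S/F$ is longer than $300n\,v_j$.
\begin{enumerate}
\item A path in $S$ that embeds under $\psi$ with black-free image is shorter than $\vol S$ and has at most $2n-2$ illegal turns.
\item If $\sigma\subset S$ has $\kappa$ turns folded by $\psi$, then $W(\psi_\#\sigma)\le(\kappa+1)(2n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Edges of $S$ are legal, so the path in (1) meets each edge in length at most $100v_j$. The edges it crosses completely therefore lie in a forest of $S/F$. Hence it passes through at most $2n-2$ vertices and has length at most $100(2n-1)v_j<\vol S$. For (2), note that $\psi_\#\sigma$ is a concatenation of at most $\kappa+1$ embedded images of paths in $S$.
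\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropDecay}]
By \eqref{EqBlack}, a black-free subpath of $f_\#\sigma$ comes from a black-free subpath of $\sigma$. The latter can be cut into $\lceil W(\sigma)/100B\rceil$ pieces, each with fewer than $100B$ illegal turns. So it suffices to prove that if $\sigma$ has fewer than $100B$ illegal turns and $f_\#\sigma$ is black-free, then $W(f_\#\sigma)\le B$.

Let $S_u$ be the folding path from $T_i$ to $T=T_{i+1}$, and put $v(u)=\vol S_u$. Let $\sigma_u$ be the tightened image of $\sigma$ in $S_u$. The number $\kappa(u)$ of its turns that are folded by $S_u\to T$ is nonincreasing. Let $u_1$ be the first time at which $S_u/F$ has a loop of length at most $300n\vol T$. By (SC), $S_{u_1}$ is at bounded distance from $T$.

If $\kappa(u)\le6n$ for some $u<u_1$, Lemma~\ref{LemStall}(2) finishes the proof. We assume otherwise and show that $[0,u_1)$ has bounded image in $\CS$, contradicting the choice of $D$. It is enough to treat an interval on which $\kappa$ is constant. On such an interval the folded turns $\tau_1(u),\dots,\tau_\kappa(u)$ of $\sigma_u$ are zipped at unit speed, and none of them meet or disappear. By (BC)(a) and Lemma~\ref{LemStall}(1), consecutive ones are at distance at most $3v(u)$.

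\smallskip\textbf{Step 1: Relations among turns persist backward.}
Regard a turn as the mod~$2$ sum of its two directions. Suppose that certain translates $g_j\tau_j(u')$ form a cycle in the set of directions at one vertex of $S_{u'}$. We claim that $\sum g_j\tau_j(u)=0$ for each earlier time $u$ in the interval.

These directions lie in one gate. So for small $\epsilon$, the points at distance $\epsilon$ along them have a common image $y\in T$. Pull each turn back to the subpath of $g_j\sigma_u$ that extends a distance $u'-u+\epsilon$ on each side of $g_j\tau_j(u)$. The cycle pairs up the endpoints of these subpaths. Paired endpoints are identified in $S_{u'}$, so by (FP) the path between them maps into the ball of radius $u'-u$ about $y$. Together these paths form a closed loop in the tree $S_u$, which crosses each direction an even number of times. At points mapping to distance $u'-u+\epsilon$ from $y$, the directions crossed are exactly those of the turns $g_j\tau_j(u)$. This proves the claim.

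\smallskip\textbf{Step 2: A class of length nearly twice the volume.}
Let $m(u)$ be the least number of consecutive turns $\tau_j(u)$ whose images in $S_u/F$ are linearly dependent mod~$2$. The vertices of $S_u/F$ have at most $6n-6$ directions in all, so $m(u)\le6n$. A minimal dependent set is a cycle at one vertex, and it lifts to a cycle in the tree. By Step~1, $m(u)$ is nondecreasing. We may therefore restrict to an interval $J$ on which it has a constant value $m$.

Fix $u'\in J$, and renumber so that $\tau_1(u'),\dots,\tau_m(u')$ are dependent in the quotient. Lift a cycle among them to turns $g_j\tau_j(u')$ at a single vertex. By minimality of $m$, it involves both $j=1$ and $j=m$. For $u\le u'$ in $J$ we have $\sum g_j\tau_j(u)=0$. The terms located at the vertex of $g_1\tau_1(u)$ sum to zero by themselves, so by minimality they include the term $j=m$. Thus the single element $g=g_m^{-1}g_1\ne1$ takes the vertex of $\tau_1(u)$ to the vertex of $\tau_m(u)$ for all such $u$.

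The distance $\ell(u)$ between these vertices has right derivative $-2(m-1)$. The right derivative of $v(u)$ is minus the dimension of the span of all folded turns of $S_u/F$, and that dimension is at least $m-1$. So $\ell(u)-2v(u)$ is nondecreasing. The translation length of $g$ therefore satisfies
\begin{equation}\label{EqTwo}
\|g\|_{S_u}\le2v(u)+\ell(u')\le 2v(u)+18n\,v(u')\qquad(u\in J,\ u\le u').
\end{equation}

\textbf{Step 3: Bounding the diameter.}
If $g$ is simple, then \eqref{EqTwo} and (SC) bound the diameter of $J\cap[0,u']$. Otherwise $g$ crosses each edge of $S_u/F$ at least twice. By \eqref{EqTwo}, the edges crossed more than twice have total length at most $18n\,v(u')$. If they contain a loop, then $S_u$ is at bounded distance from $S_{u'}$ by (SC).

If they do not, collapse a maximal tree containing them. In the resulting rose, $g$ crosses each petal exactly twice. Its Whitehead graph is connected because $g$ is not simple, and so it is a circle. The rose is therefore the spine of a surface whose only boundary component is $g$, and its petals are simple closed curves. By Nielsen's theorem \cite[Section 5.7]{ZVC}, a homotopy equivalence between two such surfaces that preserves the boundary class is homotopic to a homeomorphism. So all the trees $S_u$ falling under this case lie in a bounded subset of $\CS$.

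In every case $J\cap[0,u']$ has bounded diameter. Since $u'\in J$ was arbitrary, so does $J$.
\end{proof}

\begin{lemma}\label{LemAxis}
For each $c$ there is $s=s(n,c)$ with the following property. If the axis of $g\ne1$ in $T_i$ has at most $c$ illegal turns per period, then its axis in $T_{i+s}$ has a black subpath.
\end{lemma}

\begin{proof}
Let $\sigma$ consist of $2B$ periods of the axis. By Proposition~\ref{PropDecay}, $W(f^s_\#\sigma)\le B$ for a bounded $s$. The path $f^s_\#\sigma$ contains $2B$ periods of the new axis. If that axis were black-free it would have an illegal turn in each period, giving $W(f^s_\#\sigma)\ge2B$.
\end{proof}

\subsection{Backtracking paths}

\begin{proposition}[Backtracking Property]\label{PropBack}
If $p,q\in T_i$ satisfy $f(p)=f(q)$, and $x\in[p,q]$, then $[p,x]$ is black-free and $f^4_\#[p,x]$ is white-free.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{EqBlack}. For the second, put $T=T_{i+4}$. On the folding path from $T_i$ to $T$, let $S=S_u$ be the tree with $\vol S=v_{i+2}$. This tree need not lie on the fold axis. A subscript $S$ denotes the tightened image in $S$, and \emph{folded} refers to the map $S\to T$. We shall verify the hypothesis of Lemma~\ref{LemStall} and show that $[p,x]_S$ has at most $6n+1$ folded turns. That lemma then gives $W(f^4_\#[p,x])\le B$.

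\smallskip\textbf{Step 1: Every loop of $S/F$ is longer than $300n\vol T$.}
Suppose that an embedded loop $z$ violates this. Let $E$ be a longest edge of $S/F$. Choose a legal loop $z_0$ of $T_{i-1}/F$ that crosses no oriented edge twice. By (SC) and the choice of $D$, its image crosses every edge of $T_i/F$. So its image in $S/F$ is a legal loop crossing $E$.

Let $z'$ be a shortest legal loop of $S/F$ crossing $E$. It crosses no oriented edge twice. We claim that it crosses some edge exactly once. If not, then since no edge is followed by its reverse, we can write $z'=e\,a\,e'\,b\,\bar e\,c\,\bar e'\,d$ for edges $e,e'$ and paths $a,b,c,d$. The loops $e\,a\,e'\,\bar c$ and $e\,\bar b\,\bar e'\,d$ are legal and shorter, and one of them crosses $E$. This proves the claim. Thus $z'$ is primitive, and $d_\FF(z,z')$ is bounded.

Now project $z$ and $z'$ to the folding path $S'_w$ from $T_{i+3}$ to $T$. As $z'$ is legal, its axis in $T$ contains the image of a lift of $E$. This image lies on an axis of $z_0$, so it is also the image of a legal path in $T_{i+3}$, of length at least $v_{i+2}/3n>100v_{i+3}$. By (BC)(b) we get $\lft(z')=0$.

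Suppose on the other hand that the axis of $z$ in $S'_w$ has a segment of length $3\vol S'_w$ that embeds in $T$. Either the whole axis embeds, or the segment lies within one period and (BC)(a) gives $\vol S'_w\le\|z\|_T$. In both cases $S'_w/F$ has a loop of length at most $300n\vol T$. So $S'_{\lft(z)}$ is at bounded distance from $T$. Now (LP) bounds $d_\FF(T_{i+3},T)$, contradicting the choice of $D$.

\smallskip\textbf{Step 2: The path $[p,q]_S$ has at most $6n$ folded turns.}
Choose legal lines of $T_i$ through $p$ and through $q$. Their images in $T_{i+1}$ either share a long edge or pass through a common vertex of $\overline T_{i+1}$. By Lemma~\ref{LemFill}, they are the ends of a chain of at most $6n$ legal lines of $T_i$ in which consecutive lines have images sharing a long edge of $T_{i+1}$. In $T$, consecutive lines then share a segment longer than $100\vol S$. By (BC)(b), their images in $S$ intersect. So $[p,q]_S$ is a concatenation of at most $6n$ legal paths.

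\smallskip\textbf{Step 3: No folded turn lies on both $[p,x]_S$ and $[x,q]_S$.}
Suppose one does. The points at a small distance $\epsilon$ along its two directions have a common image $y\in T$, and they are first identified at time $u+\epsilon$. Lift them to $a,b\in[p,x]$ and to $a',b'\in[x,q]$. By (FP), the paths $[a,a']$ and $[b,b']$ map into the ball of radius $u$ about $y$, while $[a,b]$ does not. Hence a nondegenerate part of $[a,b]$ lies in $[a',b']$. This is impossible, since $[p,x]\cap[x,q]=\{x\}$.

\smallskip
The path $[p,x]_S$ is an initial subpath of $[p,q]_S$ followed by a subpath of $[x,q]_S$. By Steps 2 and 3 it has at most $6n+1$ folded turns.
\end{proof}

\section{A uniformly hyperbolic graph for $G$}
\label{SecHyp}

\subsection{The graph and its ladders}

A path $\gamma\subset T_i$ is \emph{small} if it is black-free and $f^4_\#\gamma$ is white-free. By Proposition~\ref{PropDecay}, a black-free path is small if $W(\gamma)\le100B$ or $W(f_\#\gamma)\le100B$.

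\begin{definition}
The vertices of the graph $X$ are all the points of all the trees $T_i$. The \emph{height} of $P\in T_i$ is $h(P)=i$. Each $P$ is joined by an edge to $f(P)$, and the two endpoints of each small path are joined by an edge.
\end{definition}

The graph $X$ is connected, and $G$ acts on it, freely on vertices. Elements of $F$ preserve height, and all other elements change it by a nonzero multiple of $N$.

\begin{theorem}\label{ThmHyp}
The graph $X$ is $\delta$-hyperbolic, with $\delta=\delta(n)$.
\end{theorem}

The proof occupies the rest of this section. Given $\sigma=[p,q]\subset T_i$, define $\pi\colon\sigma\to f_\#\sigma$ by letting $\pi(x)$ be the point of $f[p,x]\cap f_\#\sigma$ farthest from $f(p)$. This is a continuous monotone surjection. The fiber over $y$ is a subpath whose endpoints are both sent to $y$ by $f$. So Proposition~\ref{PropBack} gives
\begin{equation}\label{EqPi}
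d_X(x,\pi(x))\le2 .
\end{equation}
If $\gamma\subset\sigma$ and $\pi(\gamma)$ is nondegenerate, then $\pi(\gamma)=f_\#\gamma^\circ=\pi(\gamma^\circ)$ for a subpath $\gamma^\circ\subset\gamma$. By (BC)(a), the maps $\pi$ and $f$ agree on $\alpha^-$ for each legal $\alpha\subset\sigma$.

\begin{lemma}\label{LemSmall}
Small paths have bounded diameter in $X$. So does each black-free $\gamma\subset\sigma$ with $W(\pi(\gamma))\le100B$.
\end{lemma}

\begin{proof}
Let $[p,q]$ be small. By \eqref{EqPi}, each of its points is within distance $8$ of a point $y\in f^4_\#[p,q]$. Write $y=f^4(x)$ with $x\in[p,q]$. Then $[p,x]$ is small, so $d_X(p,y)\le5$. In the second statement, either $\pi(\gamma)$ is a point or $\gamma^\circ$ is small, and \eqref{EqPi} applies.
\end{proof}

Choose $G$-equivariantly, for each vertex $P$, a sequence $P_i\in T_i$ with $f(P_i)=P_{i+1}$ and $P_{h(P)}=P$. The \emph{ladder} of two vertices $P,Q$ consists of the paths
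$$\sigma_i=\sigma_i(P,Q)=[P_i,Q_i]$$
and the maps $\pi\colon\sigma_i\to\sigma_{i+1}$. If $\sigma_i$ is black-free then so are all lower $\sigma_j$. If it is white-free then so are all higher $\sigma_j$. For $i\ll0$ the path $\sigma_i$ is black-free, by (BC)(a), because $v_i\to\infty$. For $i\gg0$ it is white-free, by Proposition~\ref{PropDecay}.

We call the endpoint $P_i$ \emph{high} if $i\le h(P)$ and \emph{low} if $i\ge h(P)$, and similarly for $Q_i$. The two endpoints are treated as distinct even if $\sigma_i$ is a point.

\subsection{The tour of a ladder}

From each maximal legal subpath of $\sigma_i$ that is black, delete length $10v_i$ at both ends. The open paths that remain are the \emph{bridges}. The components of their complement in $\sigma_i$ are the \emph{blocks}. Blocks are black-free, and the illegal turns of any black-free subpath lie in a single block. A block is \emph{high} if it is white or contains a high endpoint.

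By (BC)(a) and \eqref{EqLoops}, $\pi$ maps bridges into bridges. So the preimage of a block of $\sigma_{i+1}$ lies in one block of $\sigma_i$, called its \emph{parent}. By Proposition~\ref{PropDecay}, the parent of a high block is high.

Let $R$ be a high block, with high children $R_1,\dots,R_k$ in order. A \emph{gap} of $R$ is a component of $R-\bigcup\pi^{-1}(R_j)$. A gap is black-free and its image under $\pi$ meets no high block. By Lemma~\ref{LemSmall}, gaps have bounded diameter in $X$.

Define the \emph{tour} of $R$ recursively. It is the sequence consisting of the left endpoint of $R$, then the tours of $R_1,\dots,R_k$, and then the right endpoint of $R$. The tour is finite, since there are no high blocks for $i\gg0$. Consecutive terms are at bounded distance, by \eqref{EqPi} and the bound on gaps.

For $i\ll0$ the whole of $\sigma_i$ is one high block. Its tour begins $P_i,P_{i+1},\dots,P$ and ends $Q,\dots,Q_{i+1},Q_i$. Let $L(P,Q)$ be the part of this tour from $P$ to $Q$. It contains every endpoint of a high block other than the $P_j$ with $j<h(P)$ and the $Q_j$ with $j<h(Q)$. The discarded steps of the tour pass no gaps. So every gap lies at bounded distance from $L(P,Q)$.

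A \emph{low mark} in $\sigma_i$ is a low endpoint or a legal subpath longer than $10v_i$. A \emph{high mark} is a high endpoint or a black-free subpath with at least $B$ illegal turns.

\begin{lemma}[Transition Property]\label{LemTrans}
If a subpath $J\subset\sigma_i$ contains a low mark and a high mark, then some point of $J$ is at bounded distance from $L(P,Q)$.
\end{lemma}

\begin{proof}
The high mark provides a point $x$ of a high block such that $x\in J$ or $\pi(x)\in J$. This is clear for an endpoint. Otherwise the mark is the image of a white subpath of $\sigma_{i-1}$, by \eqref{EqBlack} and Proposition~\ref{PropDecay}.

If the low mark is a legal path, then $\pi$ sends its midpoint into a bridge. If it is an endpoint lying in a high block, then it belongs to $L(P,Q)$ and we are done. So we may assume there is a point $y\in J\cup\pi(J)$ lying in no high block.

Travel from $x$ to $y$, moving along $J$ and applying $\pi$ at the start and at the end if needed. At some moment we leave the union of the high blocks. If this happens along $J$, it happens at an endpoint of a high block that is not an endpoint of $\sigma_i$, and such a point is in $L(P,Q)$. If it happens on applying $\pi$, we start that step from a gap. In both cases \eqref{EqPi} finishes the proof.
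\end{proof}

\subsection{Proof of hyperbolicity}

We use Bowditch's criterion \cite[Proposition 3.1]{Bo}. Suppose that each pair of vertices $P,Q$ of a connected graph lies in a connected subgraph $L(P,Q)$, and that for some constant $c$:
\begin{enumerate}
\item $L(P,Q)$ has diameter at most $c$ whenever $d(P,Q)\le1$.
\item $L(P,Q)$ lies in the $c$-neighborhood of $L(P,O)\cup L(O,Q)$, for all $P,Q,O$.
\end{enumerate}
Then the graph is hyperbolic, and each geodesic from $P$ to $Q$ is Hausdorff close to $L(P,Q)$, with constants depending only on $c$. Our tours become connected on joining consecutive terms by geodesics.

\begin{proof}[Proof of Theorem~\ref{ThmHyp}]
For (1), let $a$ be the smaller of the two heights. The path $\sigma_a$ is small. Below level $a$ each $\sigma_i$ is a single block, whose endpoints were discarded. From level $a+4$ on there are no high blocks. So $L(P,Q)$ lies in $\sigma_a\cup\dots\cup\sigma_{a+3}$, which has bounded diameter.

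For (2), let $x\in L(P,Q)$ be an endpoint of a high block $R\subset\sigma_i$. Either $x$ is a low endpoint, or it lies on a black path of length at most $200v_i$. Also, either $R$ is small and contains a high endpoint, or $x$ is an end of a small white subpath of $R$. Thus $x$ lies in a subpath $J\subset\sigma_i$ of bounded diameter in $X$ that contains both
\begin{itemize}
\item a low endpoint or a black path, and
\item a high endpoint or a white path.
\end{itemize}

Let $y$ be the center of the tripod spanned by $P_i,Q_i,O_i$. Cutting a black path at $y$ leaves a low mark on at least one side, and cutting a white path leaves a high mark. If one of $J\cap[P_i,y]$ and $J\cap[y,Q_i]$ contains both kinds of marks, we apply Lemma~\ref{LemTrans} in the ladder of $(P,O)$ or of $(O,Q)$.

Otherwise $y\in J$, and the two sides contain marks of opposite kinds. Follow $[y,O_i]$ from $y$ until we have crossed a legal path of length $20v_i$, or crossed $2B$ illegal turns, or reached $O_i$. The resulting path is small and contains a mark. Join it to the side of $J$ that has a mark of the opposite kind. This gives a subpath of $[P_i,O_i]$ or $[O_i,Q_i]$, of bounded diameter and near $x$, to which Lemma~\ref{LemTrans} applies.
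\end{proof}

\section{Subgroups of the fiber: A uniform Scott--Swarup property}
\label{SecSS}

\subsection{Confinement to a range of levels}

For an integer $R\ge0$, write $P\sim_RQ$ if $|h(P)-h(Q)|\le R$, the path $\sigma_{h(P)-R}(P,Q)$ is black-free, and the path $\sigma_{h(P)+R}(P,Q)$ is white-free. This relation is $G$-invariant, and it weakens as $R$ grows.

\begin{lemma}\label{LemRel}
For each $R$ there is $R'=R'(n,R)$ such that:
\begin{enumerate}
\item If $P\sim_RQ$ then $Q\sim_{R'}P$. If also $Q\sim_RO$ then $P\sim_{R'}O$.
\item If $d_X(P,Q)\le R$ then $P\sim_{R'}Q$.
\item If $P\sim_RQ$ and $O$ is a vertex on a geodesic from $P$ to $Q$, then $P\sim_{R'}O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose two sides of a tripod are black-free at level $i$. By \eqref{EqBlack}, the third side is black-free at level $i-1$. Suppose instead that two sides are white-free at level $i$. By Proposition~\ref{PropDecay}, the third is white-free at level $i+1$. This proves (1). For adjacent vertices the ladder is small at the lower height, so (2) follows from (1).

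For (3), put $a=h(P)-R$ and $b=h(P)+R$. The tour $L(P,Q)$ lies in $\sigma_a\cup\dots\cup\sigma_b$. By Bowditch's criterion and \eqref{EqPi}, the vertex $O$ is at bounded distance from a point of $\sigma_b$. That point is the image of some $O'\in\sigma_a$, and $P\sim_RO'$. Now apply (1) and (2).
\end{proof}

Given $K\le F$, a vertex $P$, and a constant $\theta$, consider the orbit $K\cdot P$ together with all vertices moved at most $\theta$ by some nontrivial element of $K$. Let $Z_\theta(K,P)$ be the set of vertices on geodesics joining these points. It is $K$-invariant and quasiconvex, with a quasiconvexity constant depending only on $\delta$.

\begin{proposition}[Confinement Property]\label{PropSS}
For all $r,R,\theta$ there is $R'=R'(n,r,R,\theta)$ with the following property. Let $K\le F$ be a nontrivial subgroup of infinite index, generated by at most $r$ elements $k_j$ such that $P\sim_Rk_jP$. Then $P\sim_{R'}O$ for every $O\in Z_\theta(K,P)$.
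\end{proposition}

\subsection{Proof of the Confinement Property}

Write $h=h(P)$, and let $Y_i\subset T_i$ be the convex hull of $K\cdot P_i$. Give $\Gamma_i=Y_i/K$ the cell structure whose vertices are the image of $P_i$ and the branch points. It has at most $3r$ edges, and each is crossed by one of the paths $[P_i,k_jP_i]$. Hence
\begin{equation}\label{EqEdges}
\text{the edges of $\Gamma_i$ are black-free for $i\le h-R$, and white-free for $i\ge h+R$.}
\end{equation}
Call an edge of $\Gamma_i$ \emph{dark} if it has a black subpath.

\begin{lemma}\label{LemDark}
There is $s=s(n,r)$ with the following property. Let $\gamma\subset Y_i$ be a path joining two points of $K\cdot P_i$, or the axis of an element of $K$. If $\gamma$ has a black subpath, then $f^s_\#\gamma$ crosses a dark edge of $\Gamma_{i+s}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the central part, of length $4v_i$, of a black subpath. By (BC)(a), $f^s(\alpha)\subset f^s_\#\gamma$ for all $s$. Apply Lemma~\ref{LemMult} with $m=2000nr$ and $s=2m+1$. The image of $f^s(\alpha)$ in $\Gamma_{i+s}$ has total length at least $mv_{i+s}/3n$. Being the image of an immersed legal path, it meets each edge in a union of at most two legal segments. One of these has length at least $mv_{i+s}/18nr>100v_{i+s}$.
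\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropSS}]
\textbf{Step 1: Low levels.}
Put $a=h-R-s$. Every path in $Y_a$ lies in a path joining two points of $K\cdot P_a$. By Lemma~\ref{LemDark} and \eqref{EqEdges}, all paths in $Y_i$ are therefore black-free for $i\le a$.

\smallskip\textbf{Step 2: High levels.}
For $i\ge h+R$, let $\Theta_i\subset\Gamma_i$ be the union of the edges that are not dark. It defines a free factor system of $K$. We show that these systems decrease, and then that they become empty after boundedly many levels.

Let $\alpha$ be a black path inside an edge of $Y_i$. By (BC)(a), no point of $Y_i-\alpha$ maps into $f(\alpha^-)$. Since $Y_{i+1}\subset f(Y_i)$, the path $f(\alpha^-)$ lies inside a single edge of $Y_{i+1}$, and that edge is dark. Any axis containing $\alpha$ has tightened image containing $f(\alpha^-)$. So every element of $K$ carried by $\Theta_{i+1}$ is carried by $\Theta_i$.

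Suppose $\Theta_i$ has an embedded loop $k$. Its edges are black-free and white-free, so $k$ has boundedly many illegal turns. By Lemmas~\ref{LemAxis} and~\ref{LemDark}, the loop $k$ crosses a dark edge a bounded number of levels later. At that level the free factor system is strictly smaller. A strictly decreasing chain of free factor systems of $K$ has at most $2r$ steps. Hence $\Theta_i$ is a forest for some $i\ge h+R$ with $i-h$ bounded.

At this level every nontrivial element of $K$ crosses a dark edge. Also, a black-free path in $Y_i$ meets at most $3r+2$ edges, each of which is white-free. So $W$ is bounded on paths in $Y_i$. By Proposition~\ref{PropDecay} and \eqref{EqBlack}, there is $b\ge h$, with $b-h$ bounded, such that for all $j\ge b$:
\begin{itemize}
\item every path in $Y_j$ is white-free;
\item the axis in $T_j$ of every nontrivial element of $K$ has a black subpath.
\end{itemize}
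With Step~1, this shows that $P\sim_{R_1}kP$ for all $k\in K$, where $R_1$ is bounded.

\smallskip\textbf{Step 3: Almost fixed points.}
Suppose that $d_X(O,kO)\le\theta$ with $1\ne k\in K$. By Lemma~\ref{LemRel} we have $O\sim_ckO$ for a bounded $c$. At every level $j$, the path $[O_j,kO_j]$ contains a full period of the axis of $k$.

If $h(O)-c>b$, then at level $b$ this period has a legal subpath longer than $50v_b$. So $[O_{b+1},kO_{b+1}]$ is not black-free, a contradiction. If $h(O)+c\le a$, then at level $h(O)+c$ the period is both black-free and white-free. By Lemma~\ref{LemAxis}, the axis has a black subpath boundedly many levels higher, and by Step~1 this happens above level $a$. Thus $|h(O)-h|$ is bounded.

The axis of $k$ lies in $Y_j$. So $[P_j,O_j]$ is the concatenation of a path in $Y_j$ and a subpath of $[O_j,kO_j]$. Both pieces are black-free at a level boundedly far below $h$, and both are white-free at a level boundedly far above $h$. As in Lemma~\ref{LemRel}(1), it follows that $P\sim_{R_2}O$ with $R_2$ bounded.

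The proposition now follows from parts (1) and (3) of Lemma~\ref{LemRel}.
\end{proof}

\section{Carrier graphs: Proof of Theorem B}
\label{SecCarrier}

\subsection{Merging free factors}

We regard an $r$-tuple in $G$ as a homomorphism $\rho\colon A\to G$, where $A$ is free of rank $r$. Nielsen equivalence then amounts to changing the basis of $A$. The next lemma is a variant of the main technical result of \cite{KW}. We apply it first and prove it afterwards.

\begin{lemma}[Carrier Lemma]\label{LemCarrier}
There are constants $\theta$ and $\mu$, depending only on $r$ and $\delta$, with the following property. Let $A=A_1*\dots*A_p*A_0$ with $p\ge0$. For each $j\ge1$, suppose that $A_j\ne1$, that $\rho$ is injective on $A_j$, and that $\rho(A_j)\le F$. Choose vertices $P^j\in X$, and put $Z_j=Z_\theta(\rho(A_j),P^j)$.

If $\rho$ is not injective, then we can conjugate the $A_j$ for $j\ge1$, translating the $P^j$ accordingly, and rechoose the complementary factor $A_0$, so that one of the following holds:
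\begin{enumerate}
\item $d_X(Z_i,Z_j)\le\mu$ for some $i\ne j$.
\item $d_X(Z_j,\rho(g)Z_j)\le\mu$ for some $j$ and some primitive $g\in A_0$.
\item $d_X(O,\rho(g)O)\le\mu$ for some vertex $O$ and some primitive $g\in A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~B]
It suffices to treat tuples with exactly $r$ entries. Suppose that $\rho$ satisfies none of the three alternatives. Let $A'$ be a free factor of $A$ with $\rho(A')\le F$. Then $\rho$ is injective on $A'$, since otherwise Nielsen reduction in $F$ gives alternative (2). Also $\rho(A')$ has infinite index in $F$, since alternative (3) fails.

Call a factorization $A=A_1*\dots*A_p*A_0$ \emph{$R$-confined} if, for each $j\ge1$, we have $A_j\ne1$ and $\rho(A_j)\le F$, and there is a vertex $P^j$ with $P^j\sim_R\rho(a)P^j$ for all $a$ in some basis of $A_j$. The factorization with $p=0$ is $0$-confined.

Given an $R$-confined factorization, Proposition~\ref{PropSS} provides $R'$ such that $P^j\sim_{R'}O$ for all $O\in Z_j$. In particular, heights on $Z_j$ are within $R'$ of $h(P^j)$. Since $\rho$ is not injective, one of the cases of Lemma~\ref{LemCarrier} occurs. Suppose that $N>2R'+\mu$. Then in cases (2) and (3) the element $\rho(g)$ changes height by less than $N$, so it lies in $F$.

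In case (1), replace $A_i$ and $A_j$ by $A_i*A_j$, with vertex $P^i$. In case (2), replace $A_j$ by $A_j*\langle g\rangle$. In case (3), add the new factor $\langle g\rangle$, with vertex $O$. By Lemma~\ref{LemRel}, the new factorization is $R''$-confined, where $R''$ depends only on $n$, $r$ and $R$.

Each step lowers $p+2\operatorname{rank}(A_0)$, which starts at $2r$ and cannot be negative. The first $2r+1$ values of $R$ depend only on $n$ and $r$. So for some $N=N(n,r)$ we can perform $2r+1$ steps, which is absurd. Levels with this value of $N$ exist as soon as $\tau_\phi\ge\Lambda(n,r)$.

For the last sentence of the theorem, apply the three alternatives to a generating tuple of least size. A subgroup containing a finite index subgroup of $F$ either lies in $F$ or has finite index in $G$.
\end{proof}

\subsection{Proof of the Carrier Lemma}

Consider a cocompact $A$-tree, with trivial edge stabilizers and no inversions, whose nontrivial vertex stabilizers are the conjugates of $A_1,\dots,A_p$. Call the vertices with nontrivial stabilizer \emph{special}. A \emph{carrier} is such a tree with a $\rho$-equivariant assignment of a geodesic of $X$ to each edge, subject to two conditions:
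\begin{itemize}
\item At a vertex that is not special, the incident geodesics share an endpoint.
\item At the vertex fixed by $gA_jg^{-1}$, the incident geodesics end in $\rho(g)Z_j$.
\end{itemize}
The \emph{length} of a carrier is the sum of the lengths of these geodesics over the edge orbits. It is an integer, so there is a carrier of least length. After pruning and erasing superfluous vertices, we may assume that it has at most $3r$ edge orbits.

\smallskip\textbf{Short edges.}
Fix a sequence $0=s_0<s_1<\dots<s_{3r+1}$ that grows fast enough, in terms of $r$ and $\delta$, for the estimates below. For some $m\le3r$, no edge has length in $(s_m,s_{m+1}]$. Call an edge \emph{short} if its length is at most $s_m$.

Suppose that in the quotient graph the short edges contain a loop, or a path joining two distinct special vertices. Then they contain an embedded path with special vertices only at its two ends, or an embedded loop through at most one special vertex. This gives case (1), (2) or (3), with $\mu=3rs_{3r}$.

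Otherwise we collapse the short edges, moving each end of each remaining geodesic a distance at most $3rs_m$. The new carrier has length within $c=18r^2s_m$ of the minimum, and its edges are as long as we please compared with $c$ and $\delta$. We show that $\rho$ is injective.

\smallskip\textbf{Consecutive edges.}
Let $e_1,e_2$ be distinct edges leaving one vertex. Let $y_1,y_2$ be the initial points of their geodesics, and let $x_1,x_2$ be the midpoints. We claim that a geodesic $[x_1,x_2]$ passes within $c'=c'(c,\delta)$ of both $y_1$ and $y_2$.

If the vertex is special, let $Z$ be the corresponding translate of $Z_j$. Moving $y_i$ within $Z$ cannot shorten the carrier by more than $c$. So every point $u$ on the $i$th geodesic satisfies
\begin{equation}\label{EqPerp}
d_X(u,Z)\ge d_X(u,y_i)-c .
\end{equation}
Since $Z$ is quasiconvex, the claim follows when $d_X(y_1,y_2)$ exceeds a constant $c_1(c,\delta)$. So we may assume $d_X(y_1,y_2)\le c_1$, which also covers the vertices that are not special.

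If the claim fails, the two geodesics fellow travel for a long time. More precisely, there is $c_2=c_2(c,\delta)$ such that for any integer $\lambda$ fixed in advance of $c'$, the points $u_1,u_2$ at distance $\lambda$ along them satisfy $d_X(u_1,u_2)\le c_2$. Take $\lambda>c+c_2$.

Suppose first that the oriented edges $e_1,e_2$ lie in different orbits. Fold their initial segments equivariantly, sending the new vertex to $u_1$. This shortens the carrier by at least $\lambda-c_2>c$, which is impossible.

Suppose instead that $e_2=ae_1$. Then the vertex is special, $\rho(a)\ne1$, and $u_2=\rho(a)u_1$. We choose $\theta$ to exceed $c_2$ for each of the $3r+1$ possible values of $c$. This is not circular, because the quasiconvexity constant of $Z$ does not depend on $\theta$. Then $u_1\in Z$, contradicting \eqref{EqPerp}. The claim is proved.

\smallskip\textbf{Injectivity.}
Follow a geodesic in the carrier tree, and list the midpoints of the assigned geodesics in $X$. By the claim, the Gromov product at each midpoint of its two neighbors is bounded in terms of $c'$ and $\delta$. Consecutive midpoints are much farther apart than this bound. In a $\delta$-hyperbolic space, such a sequence never returns to its starting point.

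Applying this to an axis shows that $\rho(g)\ne1$ for each $g\in A$ that is hyperbolic in the carrier tree. A nontrivial elliptic element is conjugate into some $A_j$, on which $\rho$ is injective. So $\rho$ is injective, which proves the Carrier Lemma and completes the proof of Theorem~B. \qed

\end{document}
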